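\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title{A short proof of the conditional intermediate entropy and Birkhoff average properties of hyperbolic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Katok's intermediate entropy problem asks which numbers are entropies of ergodic measures. Hou and Tian solved a conditional version for basic sets of flows: among the invariant measures with a prescribed interior Birkhoff average and entropy at least $c$, where $c\ge0$ is below the largest entropy allowed by that average, a generic one is ergodic, has full support and has entropy exactly $c$. We give a short proof that uses no horseshoe construction, no conditional variational principle and no equilibrium state. Its main point is that a convex combination of nearby ergodic measures is almost an extreme point, so that Baire's theorem supplies ergodicity. The argument treats any finite number of averages and also applies to generic singular hyperbolic attractors.
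\end{abstract}

\section{Introduction}

Katok's horseshoe theorem \cite{Katok} implies that a $C^{1+\varepsilon}$ surface diffeomorphism $f$ has ergodic measures of every entropy in $[0,h_{top}(f))$, and he conjectured a similar statement in higher dimensions. Li and Oprocha \cite{LO} and Sun \cite{Sun} showed, under shadowing or product-type hypotheses, that ergodic measures of entropy $c$ are even generic among the measures of entropy at least $c$. For Birkhoff averages, Tian, Wang and Wang \cite{TWW} realized every intermediate value by an ergodic measure under the periodic gluing orbit property.

Dong, Hou and Tian \cite{DHT}, for maps, and Hou and Tian \cite{HT}, for flows, prescribed the entropy and the average simultaneously. They build a horseshoe that follows several given measures at once, and apply a conditional variational principle from thermodynamic formalism inside it. Two later papers obtain finer conclusions for maps. Nested horseshoes give uniquely ergodic measures in \cite{HLTYZ}, and equilibrium states give analytic paths of measures for H\"older observables in \cite{HT2}. Each of these proofs needs a construction adapted to the constraint, which suggests the following question.

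\begin{question}\label{Q}
Do the conditional properties already follow from the approximation of invariant measures without any constraint?
\end{question}

We show that they do, and obtain in this way a short proof of the main theorems of \cite{HT}.

Let $\mathscr X^r(M)$ be the space of $C^r$ vector fields on a compact Riemannian manifold $M$, and let $\Phi=(\phi_t)_{t\in\R}$ be the flow of $X\in\mathscr X^1(M)$. By a \emph{basic set} we mean a compact, invariant, locally maximal hyperbolic set that has a dense forward orbit and is not a single orbit. The definition in \cite{HT} also requires totally disconnected cross-sections, which we do not need.

For a compact invariant set $\Lambda$, let $\M=\M(\Phi,\Lambda)$ be the compact convex set of invariant probability measures on $\Lambda$, with the weak$^*$ topology. Its extreme points are the ergodic measures. The entropy $h_\mu=h_\mu(\phi_1)$ is an affine function of $\mu$, and $S_\mu$ denotes the support of $\mu$. Our statements depend only on the topology of $\M$, so we use the metric
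$$d^*(\mu,\nu)=\sum_{k\ge1}2^{-k}\Big|\int u_k\,d\mu-\int u_k\,d\nu\Big|,$$
where $(u_k)$ is dense in the unit ball of $C(\Lambda,\R)$. The balls of this metric are convex. For a continuous $g:\Lambda\to\R^d$, put
$$L_g=\Big\{\int g\,d\mu:\mu\in\M\Big\},\qquad M_g(\alpha)=\Big\{\mu\in\M:\int g\,d\mu=\alpha\Big\},\qquad H_g(\alpha)=\sup_{\mu\in M_g(\alpha)}h_\mu,$$
and let $M_g^{erg}(\alpha)$ be the set of ergodic measures in $M_g(\alpha)$.

\begin{theoremalph}\label{A}
Let $\Lambda$ be a basic set of $X\in\mathscr X^1(M)$, let $g:\Lambda\to\R^d$ be continuous and let $\alpha\in\Int(L_g)$.
\begin{enumerate}
\item[(I)] If $0\le c<H_g(\alpha)$, then $\{\mu\in M_g^{erg}(\alpha):h_\mu=c,\ S_\mu=\Lambda\}$ is residual in $\{\mu\in M_g(\alpha):h_\mu\ge c\}$.
\item[(II)] If $\mu\in M_g(\alpha)$, $0\le c\le h_\mu<H_g(\alpha)$ and $\zeta>0$, then some $\nu\in M_g^{erg}(\alpha)$ satisfies $h_\nu=c$ and $d^*(\nu,\mu)<\zeta$.
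\end{enumerate}
\end{theoremalph}

\begin{theoremalph}\label{B}
Under the same assumptions, $\{\mu\in M_g^{erg}(\alpha):S_\mu=\Lambda\}$ is residual, and hence dense, in $M_g(\alpha)$.
\end{theoremalph}

Theorem A of \cite{HT} is the case $d=1$ of Theorem \ref{A}, and Theorem B of \cite{HT} is the case $d=2$ of Theorem \ref{B}.

The proof never constructs an ergodic measure with average $\alpha$. It rests on two observations. First, finite convex combinations of ergodic measures close to a given $\mu\in M_g(\alpha)$ can have average exactly $\alpha$ (Lemma \ref{hit}). Second, such a combination is not the midpoint of any long segment in $\M$ (Lemma \ref{face}). Not being the midpoint of a long segment is an open condition, and Baire's theorem finishes the proof.

Several ingredients are known. Lemma \ref{hit} is a variant of the convexity arguments in \cite[Section 3]{HT} and in Motonaga and Shinoda \cite[Proposition 2.1]{MS}; the latter approximate measures in a level set by convex combinations of periodic measures. The sets $F_n$ of Lemma \ref{face} come from the classical proof that extreme points form a $G_\delta$ set \cite[Proposition 1.3]{Phelps}. The Baire arguments for the entropy and the support follow \cite{LO,Sun,HT}. The contribution here is to combine the two lemmas in order to get ergodicity inside the level set. This replaces both the multi-horseshoes and the conditional variational principle.

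\subsection*{Outline of the paper}
Section \ref{S2} lists four unconditional properties of $\M$ and derives them for basic sets from Bowen's symbolic coding. Section \ref{S3} answers Question \ref{Q} for every flow with these properties. Theorems \ref{A} and \ref{B} are deduced in Section \ref{S4}, and singular hyperbolic attractors are treated in Section \ref{S5}.

\section{Entropy-dense property of basic sets}\label{S2}

For a continuous flow on a compact metric space $\Lambda$, consider the following conditions.
\begin{description}
\item[(H1)] The function $\mu\mapsto h_\mu$ is finite and upper semi-continuous on $\M$.
\item[(H2)] If $h_\mu>c$, then every neighborhood of $\mu$ contains an ergodic measure $\nu$ with $h_\nu>c$.
\item[(H3)] The measures of zero entropy are dense in $\M$.
\item[(H4)] Some measure in $\M$ has full support.
\end{description}

\begin{theorem}\label{basic}
Every basic set of a $C^1$ vector field satisfies (H1)--(H4).
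\end{theorem}

These facts are classical; see \cite{Sigmund} for the density of periodic measures and \cite{EKW,PS} for the entropy-dense property (H2) under specification-type hypotheses. We include a proof by the standard Markov and periodic approximations, so that nothing about hyperbolicity is quoted beyond the coding.

\subsection{Transitive subshifts of finite type}
Let $(\Delta,\sigma)$ be the two-sided subshift defined by an irreducible $0$--$1$ matrix. For an invariant measure $m$ and a word $w$, write $m[w]$ for the measure of the corresponding cylinder. Recall from \cite[Chapter 4]{Walters} that
\begin{equation}\label{inf}
h_m(\sigma)=\inf_{k\ge1}H_m(x_k\mid x_0,\dots,x_{k-1}).
\end{equation}
Each term is continuous in $m$, so $m\mapsto h_m(\sigma)$ is finite and upper semi-continuous. A stationary Markov chain in which every allowed transition has positive probability gives an invariant measure $m_*$ of full support.

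\begin{lemma}\label{sft}
Let $m$ be a $\sigma$-invariant probability measure on $\Delta$.
\begin{enumerate}
\item[(1)] There are invariant measures $p_k\to m$ with $h_{p_k}(\sigma)=0$.
\item[(2)] If $m$ has full support, there are ergodic measures $m_k\to m$ with $h_{m_k}(\sigma)\ge h_m(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find invariant measures of each kind that agree with $m$ on all words of length $k+1$. Consider the graph whose vertices are the admissible words of length $k$ and whose edges are the admissible words of length $k+1$, each leading from its prefix to its suffix. It is strongly connected, and its bi-infinite paths are the points of $\Delta$. Give the edge $w$ the weight $m[w]$. By invariance, the weights are balanced: the total weights entering and leaving a vertex $u$ both equal $m[u]$.

(1) A nonzero, nonnegative, balanced weighting is positive along some simple directed cycle. Subtract the smallest weight on that cycle from all of its edges, and repeat. Each step keeps the balance and makes one more weight zero. So the weighting is a finite sum $\sum_j c_j\mathbf 1_{\gamma_j}$, where $c_j>0$ and $\gamma_j$ is a simple cycle of length $\ell_j$. Comparing total weights gives $\sum_jc_j\ell_j=1$. The periodic measure $q_j$ defined by $\gamma_j$ gives mass $1/\ell_j$ to each edge of $\gamma_j$. Take $p_k=\sum_jc_j\ell_jq_j$.

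(2) Let $m_k$ be the Markov measure with stationary vector $(m[u])_u$ that leaves $u$ along the edge $ua$ with probability $m[ua]/m[u]$. These probabilities are all positive, so the chain is irreducible and $m_k$ is ergodic. Moreover, $m_k[ua]=m[ua]$, and \eqref{inf} gives
\[h_{m_k}(\sigma)=-\sum_{ua}m[ua]\log\frac{m[ua]}{m[u]}=H_m(x_k\mid x_0,\dots,x_{k-1})\ge h_m(\sigma).\qedhere\]
\end{proof}

\subsection{Basic sets and proof of Theorem \ref{basic}}
Let $\Lambda$ be a basic set. By Bowen's theorem \cite{Bowen} (see also \cite[Chapter 9]{PP}), there are a subshift $(\Delta,\sigma)$ as above, a continuous roof function $\rho:\Delta\to(0,\infty)$, and a continuous finite-to-one surjection $\pi:\Delta_\rho\to\Lambda$ that semi-conjugates the suspension flow on $\Delta_\rho$ to $\Phi$. For a $\sigma$-invariant probability measure $m$, define $\Psi(m)\in\M$ by
$$\int u\,d\Psi(m)=\frac1{\int\rho\,dm}\int_\Delta\int_0^{\rho(x)}u(\pi(x,s))\,ds\,dm(x),\qquad u\in C(\Lambda,\R).$$
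The map $\Psi$ is continuous and preserves both ergodicity and full support. It is onto, because every $\mu\in\M$ lifts to an invariant measure on $\Delta_\rho$, and every such measure is the suspension of some $m$. Abramov's formula \cite{Abramov} and the fact that finite-to-one factor maps preserve entropy \cite{LW} give
\begin{equation}\label{abr}
h_{\Psi(m)}=h_m(\sigma)\Big/\int\rho\,dm.
\end{equation}

\begin{proof}[Proof of Theorem \ref{basic}]
By \eqref{abr}, the function $m\mapsto h_{\Psi(m)}$ is finite and upper semi-continuous. So for each $c$ the set $\{\mu:h_\mu\ge c\}=\Psi(\{m:h_{\Psi(m)}\ge c\})$ is compact, which is (H1). Lemma \ref{sft}(1) gives (H3), and the measure $\Psi(m_*)$ gives (H4).

For (H2), let $U$ be an open neighborhood of $\mu=\Psi(m)$ and let $h_\mu>c$. After replacing $m$ by $(1-t)m+tm_*$ with $t>0$ small, we may assume that $m$ has full support, while still $\Psi(m)\in U$ and $h_m(\sigma)/\int\rho\,dm>c$. Take $m_k$ from Lemma \ref{sft}(2). For large $k$, the ergodic measure $\Psi(m_k)$ lies in $U$ and has entropy at least $h_m(\sigma)/\int\rho\,dm_k>c$.
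\end{proof}

\section{Abstract conditions for the conditional properties}\label{S3}

In this section $\Phi$ is any continuous flow on a compact metric space $\Lambda$. Fix a continuous affine map $G:\M\to\R^d$ and a point $\alpha\in\Int G(\M)$, and write $M(\alpha)=G^{-1}(\alpha)$.

\begin{theorem}\label{main}
Assume (H1)--(H4). Let $c<\sup\{h_\mu:\mu\in M(\alpha)\}$ be a real number, and put $K=\{\mu\in M(\alpha):h_\mu\ge c\}$. Then $K$ is nonempty and compact, and the ergodic measures of full support are residual in $K$. If $c\ge0$, the measures of entropy $c$ are also residual in $K$.
\end{theorem}

\subsection{Some lemmas}
For $D\subset\M$, let $\cov D$ be the set of finite convex combinations of elements of $D$.

\begin{lemma}\label{hit}
Let $\mu\in M(\alpha)$ and $0<t\le1$. If the closure of $D\subset\M$ contains $(1-t)\mu+t\M$, then $\cov D$ meets $M(\alpha)$.
\end{lemma}

\begin{proof}
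Otherwise the convex set $G(\cov D)\subset\R^d$ misses $\alpha$, so it lies in a closed half-space with $\alpha$ on its boundary. By continuity, this half-space contains $G(\overline D)$, and hence $(1-t)\alpha+tG(\M)$. But the latter set is a neighborhood of $\alpha$, a contradiction.
\end{proof}

For $n\ge1$, let
$$F_n=\big\{\tfrac12(\mu_1+\mu_2):\ \mu_1,\mu_2\in\M,\ d^*(\mu_1,\mu_2)\ge1/n\big\}.$$
Each $F_n$ is compact. A measure is an extreme point of $\M$, that is, ergodic, if and only if it belongs to no $F_n$.

\begin{lemma}\label{face}
Let $U\subset\M$ be convex with diameter less than $1/n$, and let $D\subset U$ consist of ergodic measures. Then $\cov D$ is disjoint from $F_n$.
\end{lemma}

\begin{proof}
Suppose that $\nu=\sum_i\theta_i\nu_i=\frac12(\mu_1+\mu_2)$ with $\theta_i>0$, $\nu_i\in D$ and $\mu_1,\mu_2\in\M$. For $j=1,2$ we have $\mu_j\le2\nu$. The density $d\mu_j/d\nu$ is invariant, so it is $\nu_i$-almost everywhere equal to a constant $c_{ij}\ge0$. Thus $\mu_j=\sum_ic_{ij}\theta_i\nu_i\in\cov D\subset U$, and therefore $d^*(\mu_1,\mu_2)<1/n$.
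\end{proof}

\subsection{Proof of Theorem \ref{main}}
By (H1), $K$ is compact, so it is a Baire space. By the choice of $c$, it contains a measure of entropy greater than $c$. Mixing any element of $K$ with a small multiple of that measure shows that $\{\mu\in K:h_\mu>c\}$ is dense in $K$. Hence a subset of $K$ is dense as soon as it meets every small open ball $U\subset\M$ centered at a measure $\mu\in K$ with $h_\mu>c$.

Fix such $\mu$ and $U$. Since entropy is affine and bounded below, there is a small $t>0$ with
\begin{equation}\label{W}
(1-t)\mu+t\M\ \subset\ \{\nu\in U:h_\nu>c\}.
\end{equation}

\medskip\noindent\emph{Ergodicity.} Given $n$, take $U$ of diameter less than $1/n$, and let $D$ be the set of ergodic measures in $U$ with entropy greater than $c$. By (H2) and \eqref{W}, $\overline D$ contains $(1-t)\mu+t\M$. Lemma \ref{hit} gives $\nu\in M(\alpha)\cap\cov D$. Then $\nu\in U$ and $h_\nu>c$, while $\nu\notin F_n$ by Lemma \ref{face}. So $K\setminus F_n$ is open and dense in $K$. The intersection of these sets over $n$ is the set of ergodic measures in $K$, which is therefore residual.

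\medskip\noindent\emph{Support.} The measures of full support form a convex set, which is dense in $\M$ by mixing with the measure in (H4). By Lemma \ref{hit}, one of them, say $\omega$, lies in $M(\alpha)$. The measure $(1-t)\mu+t\omega$ has full support and lies in $K\cap U$ by \eqref{W}. So the measures of full support are dense in $K$. They form a $G_\delta$ set, namely the intersection of the open sets $\{\nu:\nu(V)>0\}$ as $V$ runs over a countable base of nonempty open subsets of $\Lambda$.

\medskip\noindent\emph{Entropy.} Suppose that $c\ge0$, and let $D$ be the set of measures in $U$ with zero entropy. By (H3), $U\subset\overline D$. So \eqref{W} and Lemma \ref{hit} give $\nu\in M(\alpha)\cap U$ with $h_\nu=0$. The segment from $\nu$ to $\mu$ lies in $M(\alpha)\cap U$, and by affinity it contains a measure of entropy exactly $c$. So the measures of entropy $c$ are dense in $K$. They form the set $\bigcap_n\{\nu\in K:h_\nu<c+1/n\}$, which is a $G_\delta$ by (H1). \qed

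\begin{remark}
The pressures and quotients considered in \cite{HT} need no further idea.

(1) Let $\chi:\M\to\R$ be continuous and affine. The function $P(\mu)=h_\mu+\chi(\mu)$ is affine and bounded below, and it inherits (H1) and (H2). So the proof applies with $P$ in place of the entropy, provided that the condition $c\ge0$ is replaced by $c\ge\max_{M(\alpha)}\chi$. Indeed, the measure $\nu$ in the last step then satisfies $P(\nu)=\chi(\nu)\le c$.

(2) Let $a_i$ and $b_i\ge0$, $1\le i\le d$, be continuous affine functions on $\M$ such that $a_i$ and $b_i$ have no common zero. Let $\beta$ be interior to the set of values in $\R^d$ of $(a_i/b_i)_i$. The level set of $\beta$ is $G^{-1}(0)$ for $G=(a_i-\beta_ib_i)_i$. The convex set $G(\M)$ meets every open orthant, so $0\in\Int G(\M)$ and Theorem \ref{main} applies.

Together with Theorem \ref{basic}, this gives \cite[Theorem 4.1(II)]{HT} on asymptotically additive families whenever $\chi$ is affine, as it is in all the examples there. We do not treat non-affine $\chi$, which plays no role in the main theorems.
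\end{remark}

\section{Proof of Theorems \ref{A} and \ref{B}}\label{S4}

By Theorem \ref{basic}, we may apply Theorem \ref{main} to $G(\mu)=\int g\,d\mu$. For $0\le c<H_g(\alpha)$ it gives Theorem \ref{A}(I). In the situation of Theorem \ref{A}(II), we have $c<H_g(\alpha)$ and $\mu\in K$, so the claim follows because residual subsets of $K$ are dense. For $c=-1$ we have $K=M_g(\alpha)$, which gives Theorem \ref{B}. \qed

\medskip
The three intermediate value properties of \cite{HT} follow.

\begin{corollary}
Let $g_1,g_2$ be continuous real functions on a basic set $\Lambda$, let $\alpha\in\Int(L_{g_1})$ and let $0<c<h_{top}(\Lambda)$. The interior of each of the sets
$$\{h_\mu:\mu\in M_{g_1}(\alpha)\},\qquad\Big\{\int g_1\,d\mu:h_\mu=c\Big\},\qquad\Big\{\int g_2\,d\mu:\mu\in M_{g_1}(\alpha)\Big\}$$
is unchanged when $\mu$ is required to be ergodic.
\end{corollary}

\begin{proof}
It suffices to realize each interior point by an ergodic measure. For the first set, this is Theorem \ref{A}(I).

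Let $\beta$ be interior to the second set, so that $\beta\in\Int(L_{g_1})$. Choose $\omega\in\M$ with $h_\omega>c$. For small $t>0$, there is $\mu$ with $h_\mu=c$ and $(1-t)\mu+t\omega\in M_{g_1}(\beta)$. Hence $c<H_{g_1}(\beta)$, and Theorem \ref{A}(I) applies.

Let $\beta$ be interior to the third set. The convex set $L_{(g_1,g_2)}$ contains a vertical segment centered at $(\alpha,\beta)$, as well as points on both sides of the vertical line through it. So $(\alpha,\beta)$ is an interior point, and Theorem \ref{B} applies.
\end{proof}

\section{Singular hyperbolic attractors}\label{S5}

A compact invariant set is \emph{singular hyperbolic} if it has a dominated splitting $E^{ss}\oplus E^{cu}$ such that $E^{ss}$ is uniformly contracted and area is uniformly expanded in every $2$-plane of $E^{cu}$. Geometric Lorenz attractors, defined as in \cite[Section 5.1]{HT}, are the standard examples. The cases $d=1,2$ of the next statement contain \cite[Theorem C]{HT}.

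\begin{theoremalph}\label{C}
There are residual sets $\mathcal R^r\subset\mathscr X^r(M^3)$, $r\ge2$, and $\mathcal R\subset\mathscr X^1(M)$ such that the conclusions of Theorems \ref{A} and \ref{B} hold for every geometric Lorenz attractor of $X\in\mathcal R^r$ and every singular hyperbolic attractor of $X\in\mathcal R$.
\end{theoremalph}

\begin{proof}
If the attractor $\Lambda$ is a single orbit, then $\Int(L_g)$ is empty and there is nothing to prove. Otherwise we quote the following results, which are also the external inputs of \cite[Section 5]{HT}; none of them involves a constraint. They hold on suitable residual sets, on which we may also assume that all singularities are hyperbolic.
\begin{enumerate}
\item[(a)] $\Lambda$ is a homoclinic class whose periodic orbits are pairwise homoclinically related \cite[Theorem 6.8]{AP}, \cite[Theorem B]{CY}. In particular, periodic orbits are dense in $\Lambda$.
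\item[(b)] Periodic measures are dense in $\M$ \cite[Theorems A and B]{STW}.
\item[(c)] Given (a) and (b), for every $\mu\in\M$ and $\varepsilon>0$ there is an ergodic $\nu\in\M$ with $d^*(\nu,\mu)<\varepsilon$ and $h_\nu>h_\mu-\varepsilon$ \cite[Proposition 4.13]{STVW}.
\item[(d)] The flow is entropy expansive on $\Lambda$, so the entropy function is upper semi-continuous \cite[Theorem A]{PYY}.
\end{enumerate}
Entropy is finite for a $C^1$ flow, so (d), (c) and (b) give (H1), (H2) and (H3) respectively. By (a), there are periodic measures $\mu_1,\mu_2,\dots$ whose supports have dense union in $\Lambda$, and $\sum_j2^{-j}\mu_j$ gives (H4). Now apply Theorem \ref{main} as in Section \ref{S4}.
\end{proof}

\end{document}
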